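\documentclass{article}
\usepackage{amsmath,amssymb}

\title{Sudakov suppression of coherent energy loss\\
for open heavy flavor in p+A reactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coherent energy loss shifts the rapidity of a heavy quark produced in a p+A
reaction by an amount of order $\alpha_s Q_s/m_T$. We show that this nuclear
enhanced power correction receives radiative corrections that grow as
$\alpha_s\ln^2(m_T/Q_s)$, and we resum them with next-to-double-logarithmic
accuracy. The result is in closed form, holds to all orders in opacity and is
exact in the number of colors. The shift is multiplied by a Sudakov factor and
by the square root of a ratio of proton gluon distributions. The suppression is
absent from the quenching weights now used for D and B mesons, and it steepens
the transverse momentum dependence of the energy loss.
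\end{abstract}

\section{Introduction}\label{intro}

Heavy quark production on a large nucleus involves two momentum scales. The
quark is created at the scale of its transverse mass $m_T$, while the nucleus
resolves color at the saturation scale $Q_s\propto A^{1/6}$. For $m_T\gg Q_s$,
nuclear effects beyond those in the parton distributions are powers of
$Q_s/m_T$. The same hierarchy opens a wide phase space for gluon radiation
between the two scales. Such radiation barely moves the heavy quark, but it
changes the quark's color. It must therefore be resummed in any nuclear effect
that depends on color.

Vitev, Goldman, Johnson and Qiu~\cite{VGJQ} resummed final state power
corrections in $A^{1/3}/m_T^2$ to open charm production. They modeled energy
loss by a constant rapidity shift and left its derivation open. At high energy
the shift is now attributed to fully coherent radiation, which gives
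$\Delta E/E\sim\alpha_sQ_s/m_T$~\cite{APS}, one power of $m_T$ larger than the
high twist terms. The induced one-gluon spectrum is known to all orders in
opacity~\cite{PAK,LM,MPP}. Its most general form, due to Jackson, Peign\'e and
Watanabe~\cite{JPW}, applies to a hard process with a fixed number of partons.
Predictions for D and B mesons~\cite{AJP} exponentiate the one-gluon spectrum
into a quenching weight, with the color state of a tree-level process.

In this paper we sum over the number of partons that accompany the hard
process, including the virtual corrections. We obtain the two leading towers of
logarithms of $m_T/Q_s$ in the rapidity shift. To our knowledge, even their
first terms have not been given before. The mechanism is related to the Sudakov
suppression of color correlations in double parton scattering~\cite{DPS}.
Single logarithms in the linear power corrections to event shapes were studied
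in~\cite{anom}.

\section{Coherent energy loss and color decorrelation}\label{main}

We consider $g_a+g_b\to Q+\bar Q$, with $a$ from the proton and $b$ from the
nucleus. The leading twist cross section for the tagged quark $Q$ is
\begin{equation}
\frac{d\sigma}{dy\,d^2p_T}=\int dy_2\;\sigma_0\,,\qquad
\sigma_0=x_aG(x_a,m_T)\,x_bG_A(x_b,m_T)\,
\frac{|\overline M|^2}{16\pi^2\hat s^2}\,.
\label{born}
\end{equation}
Here $y_2$ is the antiquark rapidity, and $G$ and $G_A$ are the proton and
nuclear gluon distributions. We write $v=p_T/m_T$ and $\lambda=\ln(m_T/m)$. The
quark carries the fraction $\xi=1/(1+e^{y_2-y})$ of the light-cone momentum of
$a$, and $\bar\xi=1-\xi$.

We work in the usual setting of coherent energy loss~\cite{PAK,JPW}. The proton
is dilute and $\Lambda_{\rm QCD}\ll Q_s\ll m_T$, with $x_a$ and $\xi$ fixed
away from 0 and 1. The coherence length $1/(x_bm_N)$ is much larger than the
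nucleus, which therefore acts as a shock wave. The struck gluon $b$ is
statistically independent of the soft rescatterings; we relax this assumption
later. Let $V({\bf z})$ be the adjoint Wilson line through the nucleus at
transverse distance ${\bf z}$ from the hard vertex, in the color frame where
$V(0)=1$. Then
$\langle V^{cd}({\bf z})\rangle=\delta^{cd}S(z)$, where $S$ is the adjoint
dipole amplitude evolved to the rapidity of the quark. We define
\[
\mu_z=2e^{-\gamma_E}/z\,,\qquad L=\ln(m_T/\mu_z)\,,\qquad
\beta_0=\tfrac{11}{3}N_c-\tfrac23n_f\,.
\]

We find that the correction to Eq.~(\ref{born}) linear in $Q_s/m_T$ is
$-\partial_y\int dy_2\,\sigma_0\,\Delta y$, with
\begin{align}
\Delta y&=-\frac{2{\sf E}(v)}{\pi}\,\frac{F(\xi)}{m_T}
\int_0^\infty\frac{dz}{z}\,\alpha_s(\mu_z)\,\bigl[-S'(z)\bigr]\,K(z)\,,
\label{shift}\\
F(\xi)&=N_c\,\frac{N_c^2\xi^2-1}{N_c^2(\xi^2+\bar\xi^2)-1}\,,\qquad
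{\sf E}(v)=\int_0^{\pi/2}d\varphi\,\sqrt{1-v^2\sin^2\varphi}\,.
\label{F}
\end{align}
The one-gluon approximation is $K=1$. Our main result is the resummed factor
\begin{align}
K(z)&=\left[\frac{G(x_a,\mu_z)}{G(x_a,m_T)}\right]^{1/2}
e^{-I_{\rm in}-I_{\rm out}}\,,
\label{K}\\
I_{\rm in}&=\int_{\mu_z^2}^{m_T^2}\frac{dk^2}{k^2}\,\frac{\alpha_s(k)}{2\pi}
\left[N_c\ln\frac{m_T}{\xi k}-\frac{\beta_0}{4}\right].
\label{Iin}
\end{align}
The final state exponent is
\begin{align}
I_{\rm out}&=N_c\left(\lambda-\frac12\right)
\int_{\mu_z^2}^{m_T^2}\frac{dk^2}{k^2}\,\frac{\alpha_s(k)}{2\pi}
&&\text{for }\lambda=O(1),
\label{Ilow}\\
I_{\rm out}&=N_c\int_{\mu_t}^{\omega_n}\frac{d\omega}{\omega}
\int_{\mu_t/\omega}^{1}\frac{d\theta^2}{\theta^2}\,
\frac{\alpha_s(\omega\theta)}{2\pi}
&&\text{for }p_T\mu_z\gg m^2.
\label{Ihigh}
\end{align}
In the second case the cross section is folded with the fragmentation function
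$D(\zeta,p_T)$ of the directly produced quark, and Eq.~(\ref{Ihigh}) refers to
its moment $\int d\zeta\,\zeta^{n-1}D$. With harmonic numbers $H_n$, the limits
are $\mu_t=4e^{-2}\mu_z$ and $\omega_n=p_Te^{-h_n/N_c}$, where
\begin{equation}
h_n=C_F\,(H_{n-1}+H_{n+1})+\frac{H_{n-2}+H_n}{2N_c}\,.
\label{hn}
\end{equation}
Equation~(\ref{K}) gives all terms $\alpha_s^jL^{2j}$ and $\alpha_s^jL^{2j-1}$
in $K$. Distances $z\lesssim1/m_T$ contribute only at order $Q_s^2/m_T^2$, and
there we set $K=1$.

The derivation below uses the standard factorization of soft and collinear
radiation~\cite{soft,CDT}. We work in the frame where $y=0$.

\paragraph{The soft gluon that probes the nucleus.}
Partons collinear to either beam build up the distributions in
Eq.~(\ref{born}). Their power corrections are an expansion in
${\bf k}_\perp/m_T$, whose odd terms vanish on azimuthal averaging. A linear
term therefore requires a gluon with all momentum components of order $1/z$.

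If this gluon does not cross the nucleus, or crosses it in both the amplitude
and its conjugate, $V$ drops out. There remain the real and virtual graphs in
which it is emitted before the nucleus and attaches to a hard parton after it.
The later vertex is joined to the earlier one by the same Wightman function
whether it lies in the amplitude or in the conjugate. The sum over later
vertices is thus the linear response to an external field. The two choices for
the earlier vertex combine into a retarded propagator, because the incoming
color is averaged. The external field is therefore the classical one.

This field is known from the theory of dilute--dense
collisions~\cite{glasma}; we rederive it in the form that we need. The incoming
color charges $q_j^d$, at transverse positions ${\bf w}_j$, carry an electric
field $\delta(x^3-x^0)\,{\bf e}^d$ with
\[
{\bf e}^d({\bf z})=\frac{g_s}{2\pi}\sum_jq_j^d\,
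\frac{{\bf z}-{\bf w}_j}{({\bf z}-{\bf w}_j)^2}\,.
\]
The nucleus rotates both the field and the charges by $V$. Gauss's law then
requires a longitudinal field ${\cal E}^c=\nabla V^{cd}\cdot{\bf e}^d$ behind
the sheet. We average over the nucleus and over the azimuths of the
${\bf w}_j$. Both $\nabla S$ and ${\bf e}$ are then radial, so no longitudinal
magnetic field is generated, and
\begin{equation}
{\cal E}^c(z)=g_s\,\frac{S'(z)}{2\pi z}\,q^c(z)\,.
\label{field}
\end{equation}
Here $q^c(z)$ is the total incoming charge within the radius $z$.

The field is boost invariant. In terms of proper time $\tau$ and rapidity
$\eta$, its potential has only an $\eta$ component $\Phi$. This obeys
$\partial_\tau(\tau^{-1}\partial_\tau\Phi)=\tau^{-1}\nabla^2\Phi$, with
$\Phi\to{\cal E}\tau^2/2$ as $\tau\to0$. The Fourier modes are
$\tau J_1(k\tau)/k$. Using
$\int_0^\infty dk\,J_1(k\tau)J_0(k\rho)=\Theta(\tau-\rho)/\tau$, we obtain
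\begin{equation}
\Phi^c(\tau,{\bf r})=\frac{1}{2\pi}\int d^2z\;{\cal E}^c(z)\,
\Theta\bigl(\tau-|{\bf r}-{\bf z}|\bigr)\,.
\label{Phi}
\end{equation}

The field generated at ${\bf z}$ has not reached the hard vertex when
$\tau\ll z$. It cannot change the amplitude to produce partons at such times,
\emph{whatever their number}. Later it rotates their colors and spins, which
drops out of the inclusive sum, and it exerts a Lorentz force on them. At first
order this force points along $\eta$, so $p_T$ is unchanged. Boost invariance
conserves $\tau m_T\sinh(y-\eta)-g_sT_Q^c\Phi^c$, where $T_Q$ is the quark's
color charge. Each source element in Eq.~(\ref{Phi}) thus changes $y$ by
$g_sT_Q^c{\cal E}^cd^2z/(2\pi m_T\tau_*)$, at the time $\tau_*$ when its light
cone meets the path ${\bf r}={\bf v}\tau$. With $\varphi$ the angle between
${\bf v}$ and ${\bf z}$,
\begin{equation}
z/\tau_*=v\cos\varphi+\sqrt{1-v^2\sin^2\varphi}\,.
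\label{tau}
\end{equation}
Integrating over $\varphi$ gives
\begin{equation}
\Delta y=\frac{2{\sf E}(v)}{\pi}\,\frac{\alpha_s}{m_T}
\int_0^\infty\frac{dz}{z}\,S'(z)\,\bigl\langle 2\,T_Q\cdot q(z)\bigr\rangle\,.
\label{master}
\end{equation}

We call an additional parton \emph{resolved} if it is formed at a proper time
and a transverse distance much smaller than $z$. If all partons are resolved,
$q(z)$ is the charge of $a$ before any emission. With all partons counted as
outgoing, so that $\sum_jT_j=0$, the operator in Eq.~(\ref{master}) becomes
\[
{\cal O}=-2\,T_a\cdot T_Q\,.
\]

The Born amplitude is proportional to the color tensor
$\xi\,t^at^b+\bar\xi\,t^bt^a$, whose squared norm is
$N_cC_F(C_F-N_c\xi\bar\xi)$. The operator ${\cal O}$ maps this tensor to
$N_c\xi\,t^at^b-\bar\xi\,\delta^{ab}/2$. The overlap of the two is
$N_cC_F(N_c^2\xi^2-1)/2$. Hence $\langle{\cal O}\rangle=F(\xi)$, which gives
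Eq.~(\ref{shift}) with $K=1$.

This order can be checked against known results. The sum $F(\xi)+F(\bar\xi)$ is
$N_c$ times the octet probability of~\cite{AJP}. For a pointlike octet of mass
$M$, with $v=0$ and $S=J_0(\ell z)$, Eq.~(\ref{master}) gives
$-\Delta y=N_c\alpha_s\ell/M$. This is the integral of the spectrum
$x\,dI/dx=(N_c\alpha_s/\pi)\ln[1+\ell^2/(xM)^2]$ used in~\cite{AJP}. For $v=1$
it gives $(2F\alpha_s/\pi p_T)\int dz\,(1-S)/z^2$, the integral of the massless
spectrum, Eq.~(3.8) of~\cite{MPP}.

\paragraph{Resolved soft gluons.}
Gluons strongly ordered in energy are emitted by the current
$J^c_\mu=\sum_jT_j^c\,p_{j\mu}/(p_j\cdot k)$, where $j$ runs over all harder
partons~\cite{soft}. Their phase space is
$[dk]=\alpha_s\,d\eta\,d^2k_\perp/(4\pi^2)$. Summing over real and virtual
insertions of the softest gluon changes the operator by
\begin{equation}
\delta{\cal O}=-\int[dk]\Bigl(J^c_\mu{\cal O}J^{c\mu}
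-\tfrac12\{J^c_\mu J^{c\mu},{\cal O}\}\Bigr)
=\frac12\int[dk]\,\bigl[J^c_\mu,[J^{c\mu},{\cal O}]\bigr]\,.
\label{double}
\end{equation}
The virtual phases are treated below. Only $T_a$ and $T_Q$ fail to commute with
${\cal O}$, and their sum does commute with it. Therefore
\[
[T_a^c,[T_a^c,{\cal O}]]=[T_Q^c,[T_Q^c,{\cal O}]]
=-[T_a^c,[T_Q^c,{\cal O}]]=N_c\,{\cal O}\,,
\]
and
\begin{equation}
\delta{\cal O}=-\frac{N_c}{2}\int[dk]\,W_{aQ}\;{\cal O}\,,\qquad
W_{jl}=-\left(\frac{p_j}{p_j\cdot k}-\frac{p_l}{p_l\cdot k}\right)^2 .
\label{eigen}
\end{equation}
Thus ${\cal O}$ is an eigenoperator, and its eigenvalue does not depend on the
other partons in the event. We can remove the gluons one at a time, starting
from the softest, and each gives the same factor. The ordered integrals sum to
\begin{equation}
\langle{\cal O}\rangle=F(\xi)\,
\exp\left[-\frac{N_c}{2}\int_{\rm resolved}[dk]\,W_{aQ}\right].
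\label{exp}
\end{equation}
This includes the radiation from secondary gluons and needs no large $N_c$
limit.

With ${\cal D}=\cosh\eta-v\cos\varphi$ we have
$k_\perp^2W_{aQ}=2e^\eta/{\cal D}-(1-v^2)/{\cal D}^2$. The azimuthal averages
of $1/{\cal D}$ and $1/{\cal D}^2$ are $(\cosh^2\eta-v^2)^{-1/2}$ and
$\cosh\eta\,(\cosh^2\eta-v^2)^{-3/2}$. The condition $k^+<p_a^+$ restricts the
gluon rapidity to $\eta<Y=\ln[m_T/(\xi k_\perp)]$. For large $Y$,
\begin{equation}
\int_{-\infty}^{Y}d\eta\int\frac{d\varphi}{2\pi}\,k_\perp^2W_{aQ}
=4\left(Y+\lambda-\tfrac12\right).
\label{angle}
\end{equation}
The first term of $k_\perp^2W_{aQ}$ supplies $Y+\lambda$. At a small angle
$\theta$ to a fast quark it behaves as $4/(\theta^2+e^{-2\lambda})$. For a
massless quark with a cone $\theta<\theta_0$ removed, Eq.~(\ref{angle}) is
therefore replaced by $4(Y-\ln\theta_0)$.

\paragraph{The edges of the resolved region.}
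To fix the single logarithms we must locate the edges of the integral in
Eq.~(\ref{exp}) precisely. This matters only in the collinear directions.

Toward the nucleus, $W_{aQ}$ vanishes exponentially in $\eta$. Gluons in this
direction with $k_\perp\sim1/z$ dress the Wilson lines. For an inclusive
observable their rapidity logarithms factorize from those of the
proton~\cite{GLV}. They generate the small-$x$ evolution that is already
contained in our definition of $S$.

Toward the proton, a soft gluon with $\eta\gg1$ is emitted before the nucleus,
since the heavy quarks do not radiate there. Apart from the color matrix $t^c$
of $a$, its density is $dN=(\alpha_s/\pi^2)\,d\eta\,d^2w/w^2$. Consider the
color density matrix of the parton that enters the hard vertex, weighted by
$q^d(z)$. Without the gluon it is proportional to $t^d$, and the virtual
correction is $-C_at^d\,dN$. If $w>z$, the gluon does not count in $q^d(z)$, and
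real emission gives $+C_at^d\,dN$. If $w<z$, $q^d(z)$ is the charge before the
emission, and real emission gives $t^ct^dt^c\,dN=(C_a-N_c/2)\,t^d\,dN$. Hence
\begin{equation}
\delta K=-\frac{N_c}{2}\int dN\,\Theta(z-w)\,.
\label{edgein}
\end{equation}
This confirms Eq.~(\ref{eigen}) at large $\eta$ and places the edge exactly at
$w=z$. To convert it to momentum space, regulate the gluon wave function by a
mass $\epsilon\to0$. The excluded region gives
\[
\int_{w>z}d^2w\,\epsilon^2K_1^2(\epsilon w)
=\pi\left(\ln\frac{\mu_z^2}{\epsilon^2}-1\right)
=\int_{k_\perp<\mu_z}\frac{d^2k_\perp\,k_\perp^2}{(k_\perp^2+\epsilon^2)^2}\,.
\]
The edge is thus equivalent to the cut $k_\perp>\mu_z$. Equations~(\ref{exp})
and~(\ref{angle}) then give Eq.~(\ref{Ilow}) and the first term of
Eq.~(\ref{Iin}).

Along the quark there is a third edge when $p_T\mu_z\gg m^2$. Take a soft gluon
of energy $\omega\gg1/z$ and momentum $\boldsymbol\kappa$ transverse to the
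quark, $\kappa=\omega\theta$. At the time $\tau_*$ its amplitude is
$t^c\psi\,(1-e^{-iu})$, where $\psi=\boldsymbol\kappa/\kappa^2$ and
$u=\kappa^2\tau_*/(2\omega)$. The quark--gluon system has size
$\sqrt{\tau_*/\omega}\ll z$. The field therefore gives each of its partons a
uniform kick $\boldsymbol\Delta^dT^d$, which is along the beam and hence
transverse to the quark. After subtracting the cloud $t^c\psi$ of the final
quark, the radiation amplitude is
\[
-t^c\psi\,e^{-iu}-[t^c,t^d]\,\boldsymbol\Delta^d\!\cdot\nabla_\kappa
\bigl[\psi\,(1-e^{-iu})\bigr]\,.
\]
The term of its square linear in the kick is
$\frac{N_c}{2}t^d(\cos u-1)\,\boldsymbol\Delta^d\cdot\nabla_\kappa\psi^2$. We
weight it by $\boldsymbol\kappa$ and integrate by parts. The surface term only
moves gluons across the upper limit, and cancels against the adjacent resolved
region. The quark loses the share of the kick that the gluon carries away:
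\begin{equation}
\delta K=-\frac{N_c}{2}\,\frac{\alpha_s}{\pi}\int\frac{d\omega}{\omega}
\int\frac{du}{u}\,\bigl(1-\cos u+u\sin u\bigr)\,.
\label{edgeout}
\end{equation}
The $u$ integral up to $U\gg1$ equals $\ln U+\gamma_E+1$, apart from
oscillating terms that average to zero. This again confirms Eq.~(\ref{eigen}),
now with the cut $\omega\theta^2>\mu_z z/(e\tau_*)$.

For $v=1$, Eq.~(\ref{tau}) gives $z/\tau_*=2\cos\varphi$ for
$|\varphi|<\pi/2$, and the kicks are weighted by $\cos\varphi$. Since
$\int_0^{\pi/2}d\varphi\,\cos\varphi\,\ln(2\cos\varphi)=\ln4-1$, the average
cut is $\omega\theta^2>\mu_t$. The dead cone lies below this cut, so the mass
can be neglected. We obtain Eq.~(\ref{Ihigh}), so far with the upper limit
$\omega<p_T$.

\paragraph{Hard collinear emission.}
Consider a resolved initial state splitting $a'\to a+e$. The field is sourced
by the charge of the parent $a'$. After summing over the color of $e$, this
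charge acts as $c_{aa'}$ times the charge of $a$, where
\begin{equation}
c_{aa'}=\frac{C_{a'}+C_a-C_e}{2C_a}\,.
\label{c}
\end{equation}
The virtual correction is unchanged. Relative to the evolution already included
in Eq.~(\ref{born}), we must thus subtract $1-c_{aa'}$ times the real splitting
kernel. For a gluon, $c_{gg}=c_{gq}=1/2$.

The soft pole $2N_c/(1-\zeta)$ has been counted in Eq.~(\ref{exp}). The real
kernel with this pole subtracted is the full DGLAP kernel minus
$\frac12\beta_0\,\delta(1-\zeta)$. Hence
\begin{equation}
\delta K=-\frac12\int_{\mu_z^2}^{m_T^2}\frac{dk^2}{k^2}
\left[\frac{\partial\ln G(x_a,k)}{\partial\ln k^2}
-\frac{\alpha_s}{2\pi}\,\frac{\beta_0}{2}\right].
\end{equation}
This gives the square root in Eq.~(\ref{K}) and the second term of
Eq.~(\ref{Iin}). Splittings of $b$ or of untagged partons commute with
${\cal O}$ and do not affect $K$.

At high $p_T$ the tagged quark can also split before the kick and keep a
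momentum fraction $\zeta$. Because $t^ct^dt^c=-t^d/(2N_c)$, the real color
factor $C_F$ is replaced by $-1/(2N_c)$. The factor $1/m_T$ in
Eq.~(\ref{master}) grows by $1/\zeta$. We subtract the ordinary evolution of $D$
and the soft pole. The remaining contribution to $K$, per unit
$(\alpha_s/2\pi)\,d\theta^2/\theta^2$, is
\[
-\int_0^1\frac{d\zeta}{1-\zeta}\left[\zeta^{n-1}
\Bigl(C_F+\frac{1}{2N_c\zeta}\Bigr)(1+\zeta^2)-N_c\right]=h_n\,,
\]
over the range $\mu_t/p_T<\theta^2<1$. To our accuracy this is equivalent to
lowering the upper limit of $\omega$ from $p_T$ to $\omega_n$.

\paragraph{Phases and logarithmic accuracy.}
Virtual exchange between two incoming or two outgoing partons also produces a
phase, proportional to $T_j\cdot T_l$ divided by their relative
velocity~\cite{CDT}. By color conservation, the sum of these phases reduces to
multiples of $T_a\cdot T_b$, $T_Q\cdot T_{\bar Q}$ and the identity, for any
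number of gluons. One insertion turns ${\cal O}$ into operators
\[
i[T_j\cdot T_l,{\cal O}]\propto f^{cde}\,T_a^cT_Q^dT_l^e\,,\qquad l=b,\bar Q\,.
\]
These are again eigenoperators of Eq.~(\ref{double}), since each double
commutator gives $N_c$ for equal partons and $-N_c/2$ for different ones. Their
Born expectation values vanish, because the Born color vector is real and both
$T_j\cdot T_l$ and ${\cal O}$ are real symmetric matrices. The phases must
therefore occur twice, and first enter in the tower $\alpha_s^jL^{2j-2}$.

Each order in $\alpha_s$ supplies at most one energy and one angular logarithm,
and only soft collinear gluons supply both. A term $\alpha_s^jL^{2j-1}$ thus
contains exactly one of the following:
\begin{itemize}
\item a soft gluon at wide angle;
\item a soft collinear gluon at an edge;
\item a hard collinear splitting;
\item a virtual phase;
\item a running coupling correction.
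\end{itemize}
The first three multiply ${\cal O}$ by the numbers computed above. The
remaining gluons then give the same exponential, because Eq.~(\ref{eigen}) does
not depend on the flavors of $a$ and $Q$ or on the other partons. The fourth
vanishes. The fifth is included, as usual, by evaluating $\alpha_s$ at the
transverse momentum of each gluon relative to its emitter~\cite{soft}. For the
gluon in Eq.~(\ref{master}) this scale is $\mu_z$. Further interactions at the
scale $1/z$ and at central rapidity cost a power of $\alpha_s$ without a
logarithm. This completes the derivation of Eqs.~(\ref{shift})--(\ref{hn}).

\paragraph{Correlated targets and other channels.}
The double logarithms do not rely on the independence of $b$ from the
rescatterings. In general $V^{cd}$ averages to a matrix in the color space of
$b$. Decompose it into tensor operators ${\cal S}_r^{cd}$, with $r$ an
irreducible representation in ${\bf 8}\otimes{\bf 8}$. The operator
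$T_Q^c{\cal S}_r^{cd}T_a^d$ is an overall singlet. Its diagonal double
commutators are $N_c$, $N_c$ and $C_r$ for $a$, $Q$ and $b$, and color
conservation fixes the mixed ones. It therefore obeys Eq.~(\ref{eigen}) with
\begin{equation}
N_cW_{aQ}\;\to\;N_cW_{aQ}+\tfrac12C_r\,(W_{ab}+W_{bQ}-W_{aQ})\,.
\end{equation}
The new term gives a collinear logarithm only along $b$, where it is positive.
Thus the singlet part keeps the same double logarithms, and every other part is
more strongly suppressed.

Equation~(\ref{eigen}) does not depend on the Born process either. The same
double logarithms multiply the shift in the channels $c+g\to c+g$ and
$c+q\to c+q$ emphasized in~\cite{VGJQ}. In $Q\bar Q$ correlations, integrated
over the transverse momentum imbalance, the antiquark has its own shift with
$\xi\to\bar\xi$.

\paragraph{Consequences for D and B mesons.}
At fixed coupling the double logarithms can be written for any $p_T/m$. Gluons
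along the quark are resolved if $\omega\theta^2>\mu_z$, and are radiated only at
$\theta>m/m_T$. Equation~(\ref{exp}) gives
\begin{equation}
\ln K=-\frac{\alpha_sN_c}{2\pi}\times
\begin{cases}
L^2+2\lambda L-2\lambda^2\,,& L\ge2\lambda\,,\\[2pt]
\frac32L^2\,,& L\le2\lambda\,.
\end{cases}
\label{DL}
\end{equation}
At large $N_c$ this has a simple meaning. The nucleus pulls back only the parton
that is color connected to the incoming one, and $K$ is the probability that no
resolved gluon has taken that place from the heavy quark.

At fixed broadening $\ell$, the quenching weight of~\cite{AJP} depends on the
pair mass $M$ only through $xM/\ell$. Its linear term is $\ell/M$ times a
function of $\alpha_s$, with no logarithm of $M/\ell$. It therefore misses the
leading correction already at order $\alpha_s^2$. By Eq.~(\ref{DL}), the shift
falls faster than $1/m_T$ and grows faster than $A^{1/6}$. At high $p_T$ its
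local exponent in $Q_s/p_T$ is $1+3\alpha_sN_cL/(2\pi)$ instead of 1.

To indicate the size of the effect, take $S=\exp(-Q_s^2z^2/4)$ with
$Q_s=1$~GeV. The logarithmic mean of $\mu_z$ in the lowest order integral is
$2e^{-\gamma_E/2}Q_s=1.5$~GeV. We insert this value, $\alpha_s=0.25$, $n_f=4$
and $\xi=1/2$ in Eqs.~(\ref{Iin})--(\ref{hn}). For bottom with
$p_T=m=4.75$~GeV, $e^{-I_{\rm in}-I_{\rm out}}\approx0.8$. For charm with $n=4$
it is about $0.6$ at $p_T=10$~GeV and $0.3$ at $p_T=30$~GeV. The square root in
Eq.~(\ref{K}) strengthens the suppression at small $x_a$ and weakens it at large
$x_a$.

These values are only illustrative. The resummation controls the region
$L\gg1$, $\alpha_sL^2\lesssim1$. We have not calculated the terms
$\alpha_s^jL^{2j-2}$ in $K$, nor the corrections of order
$\Lambda_{\rm QCD}/m_T$ and $Q_s^2/m_T^2$. For charm at $p_T\lesssim m$ there is
no large logarithm, and these omitted terms are not small.

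\section{Conclusions}\label{concl}

We have resummed the double and next-to-double logarithms in the coherent
rapidity shift of a heavy quark in p+A reactions. The shift measures the color
correlation between the incoming parton and the tagged quark. This correlation
is an eigenoperator of soft gluon evolution, which leads to the closed form in
Eq.~(\ref{K}) for any $N_c$ and any opacity. Coherent energy loss is Sudakov
suppressed when $m_T\gg Q_s$, and it depends on the gluon distribution of the
proton as well as on the nucleus. Both effects should be included when energy
loss is separated from gluon shadowing in D and B meson data at high transverse
momentum.

\end{document}
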